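# An Exact Universal Multi-Plane Lensing Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the exact gravitational lens equation of an arbitrary space-time can be written, with no approximation, as a thin-lens equation with finitely many lens planes. The representation holds on any compact field of view, for sources in a coordinate chart, under an injectivity condition that is also necessary. It passes through all caustics and includes the time of arrival. The generally multi-valued eikonal solutions of the Frittelli–Newman construction are thereby replaced by finitely many smooth, single-valued potentials. Conversely, every multi-plane lens is the exact lens of a smooth space-time.

We give an attained lower bound on the number of planes, and show that near any finite set of images four planes suffice while three in general do not. The results are illustrated in the Schwarzschild space-time.

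## I. Introduction

The multi-plane lens equation [2, 3] is normally derived for weak fields, thin deflectors and small angles. Our aim is to show that, with suitable potentials, it is *exact* and *universal*.

Frittelli and Newman [1] defined the exact lens equation of a Lorentzian space-time and obtained it from the envelope of a two-parameter family $Z(x^a,\zeta,\bar\zeta)$ of solutions of the eikonal equation. The envelope construction was later read as a Fermat principle [4], and global properties of the lens map were found by Perlick [5]. The function $Z$ has a basic limitation. A ray that lies in a smooth null hypersurface carries no pair of conjugate points, by Jacobi's classical criterion. Wherever the light-cone has passed a caustic, $Z$ must therefore be given in patches or parametrically, as is done in [1, 4].

Multi-plane lenses, on the other hand, have smooth single-valued Fermat potentials. They have been placed in a symplectic framework [6], and in arbitrary backgrounds in which the beam is treated as infinitesimal between the lenses [7]. These works start from thin lenses. To our knowledge, it has not been shown before that a general light-cone is exactly of this form.

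Several mathematical results are close to ours. Generating families that pass through caustics, without the thin-lens form, are provided by the methods of Chaperon and Chekanov [8]. Turaev [9], and Berger and Turaev [10], proved that Hamiltonian maps can be *approximated* by compositions of shears; a density theorem for contact maps, with other generators, appears in [11]. Exact realizations are known for linear optical systems by thin lenses [12], and for maps between wave fronts by mirrors, locally or piecewise [13]. We need a realization that is exact, global and smooth, for a beam that may fold over itself any number of times.

In Sec. II we define the two kinds of lens equation and state the main theorem. It is proved, with its converse, in Sec. III. In Sec. IV we count planes, and Sec. V contains examples.

One caveat is in order. Like $Z$, the potentials encode the null geodesics and do not spare us the work of finding them. They represent the lens, and need not be the projected masses of the actual deflectors.

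## II. Defining the Two Lens Equations

Let $g$ be a smooth, time-oriented metric of signature $(-+++)$. Let $o(\tau)$ be the world-line of an observer, and let $\theta\in\mathbb R^2$ be coordinates on an open part of the sky, for instance the sky minus one point. Near the sources we use coordinates $(t,y,D)$, $y\in\mathbb R^2$, with $\partial_t$ future time-like.

Let $I$ and $K$ be compact intervals and $\Omega\subset\mathbb R^2$ any compact set. We assume that for $(\tau,\theta,D)\in I\times\Omega\times K$ the past-directed ray $(\tau,\theta)$ crosses the surface $\Sigma_D$ of constant $D$ transversally, at a point that depends smoothly on $(\tau,\theta,D)$. Maps on compact sets are always understood to be smooth on a neighborhood. No field equations or energy conditions are assumed.

The tangent $k$ of the ray, as a covector restricted to $\Sigma_D$, has the form $E(dt+p\cdot dy)$ with $E=g(k,\partial_t)>0$. We call

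$$b_D(\tau,\theta)=(t,y,p) \tag{1}$$

the *exact lens data*. The component $y$ is the lens equation of [1], $t$ is its time of arrival relation, and $p$ gives the direction of emission. We usually suppress $D$.

We regard $b$ as a map into $P=\{(t,x,p)\}=\mathbb R^5$, with contact form $\alpha=dt+p\cdot dx$. For a variation through null geodesics with connecting vector $Y$, the product $g(k,Y)$ is constant along the ray. Comparing the two ends gives

$$b^*\alpha=\lambda\,d\tau,\qquad \lambda=g(k,\dot o)/E>0. \tag{2}$$

Any map $b(\tau,\theta)$ with $b^*\alpha=\lambda\,d\tau$, $\lambda>0$, and with $\partial_\theta b$ of rank two will be called a *beam*. A beam is an immersion, and is Legendrian at each fixed $\tau$. It is *stationary* if $b=(\tau+t(\theta),y(\theta),p(\theta))$, as happens when the observer and sources follow a time-like Killing field.

The exact data have a further property. The Jacobi fields orthogonal to a ray, modulo those tangent to it, form a four-dimensional symplectic space. Evaluation at $\Sigma_D$ identifies it with the space of $(\delta y,\delta p)$. Let $V_\theta(\sigma)$ be the Lagrangian plane of fields that vanish at the affine parameter $\sigma$, scaled to run from $0$ at the observer to $1$ at the source. Then

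$$V_\theta(0)=\Lambda(\theta):=\operatorname{im}\partial_\theta(y,p),\qquad V_\theta(1)=V:=\{\delta y=0\}. \tag{3}$$

Thus $b$ is a beam, and $V_\theta(\sigma)$ is a homotopy from $\theta\mapsto\Lambda(\theta)$ to a constant map.

We turn to thin lenses. A *drift* and a *lens* are the maps of $P$

$$F_d(t,x,p)=(t-\tfrac d2|p|^2,\;x+d\,p,\;p),$$

$$L_\psi(t,x,p)=(t+\psi,\;x,\;(1+\psi_t)p-\nabla\psi). \tag{4}$$

Here $\psi(t,x)$ is smooth, and $t\mapsto t+\psi(t,x)$ is required to be an increasing diffeomorphism of $\mathbb R$. Both maps multiply $\alpha$ by a positive function, so they take beams to beams. The lens is *static* if $\psi_t=0$. An *$N$-plane lens* with spacings $d_j>0$ is the beam

$$F_{d_N}L_{\psi_N}F_{d_{N-1}}\cdots L_{\psi_1}F_{d_0}\,b^0,\qquad b^0(\tau,\theta)=(\tau,0,\theta). \tag{5}$$

We write $(t_j,x_j,p_j)$ for the beam just after the $j$-th plane, and $s_j$ for its time coordinate just before. For static lenses and unit spacings, (5) is the familiar recursion

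$$x_0=0,\quad x_1=\theta,\quad x_{j+1}=2x_j-x_{j-1}-\nabla\psi_j(x_j),\quad y=x_{N+1},$$

$$\tau-t=\tfrac12\sum_{j=0}^N|x_{j+1}-x_j|^2-\sum_{j=1}^N\psi_j(x_j). \tag{6}$$

**Theorem 1.** *Let $b_D$, $D\in K$, be the exact lens data of any space-time on $I\times\Omega$.*

*(a) The $b_D$ are multi-plane lenses if and only if they are injective. In that case one $N$ serves for all $D\in K$, all spacings can be taken equal to one, and the potentials depend smoothly on $D$.*

*(b) If the $b_D$ are stationary, the lenses can be taken static, so that (6) holds exactly, if and only if the maps $\theta\mapsto(y,p)$ are injective.*

**Remark 1.** The condition in (a) is mild. Suppose that all rays cross $\Sigma_D$ in the same sense, which is automatic for connected $\Omega$. Two rays with equal data then lie on one geodesic, and the longer one passes through the observer. In a space-time without closed causal curves this cannot happen at a single $\tau$. By compactness, (a) then applies whenever $I$ is short enough.

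## III. The Construction of the Lens Planes

Necessity in Theorem 1 is immediate. The maps (4) are diffeomorphisms of $P$, and drifts and static lenses also act as diffeomorphisms on $(x,p)$.

For sufficiency, put $F=F_1$ and let $\mathcal G$ be the set of finite compositions of $F$ and lenses, with potentials depending smoothly on $D$. In case (b) only static lenses are admitted.

We first note that $\mathcal G$ is a group. Lenses form a group. Let $q=|x|^2/2$. The map $C=FL_q$ acts by $(x,p)\mapsto(p,p-x)$, which has order six. A map that preserves $\alpha$ and fixes the origin is determined by its action on $(x,p)$. Hence $C^6=1$ and $F^{-1}=L_qC^5\in\mathcal G$.

Writing $W=F(F^{-1}WF^{-1})F$ and inserting trivial lenses, we see that $Wb^0$ has the form (5) for every $W\in\mathcal G$. The group contains

$$J=FL_qF:\ (x,p)\mapsto(p,-x),\qquad F^{(i)}=J^{-1}L_{(x^i)^2/2}\,J. \tag{7}$$

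The map $F^{(i)}$ is a drift in one coordinate only: it adds $p^i$ to $x^i$ and subtracts $(p^i)^2/2$ from $t$. Finally,

$$e:=L_qFb^0=(\tau,\theta,0).$$

It therefore suffices to prove that $b\in\mathcal Ge$. We shall move $b$ to $e$ by a contact flow, approximate the flow in $\mathcal G$, and then remove the error exactly.

The contact vector field $X_H$ of a function $H$ on $P$ is defined by

$$\alpha(X_H)=H,\qquad i_{X_H}d\alpha=H_t\,\alpha-dH. \tag{8}$$

The function $|p|^2/2$ generates the drifts, and a compactly supported function $h(t,x)$ generates lenses.

**Lemma 1.** *There is a contact flow, with a compactly supported non-autonomous Hamiltonian depending smoothly on $D$, whose final map $\Phi$ satisfies $\Phi b=e$ near $I\times\Omega$. In case (b) the Hamiltonian can be taken independent of $t$, with compact support in $(x,p)$.*

*Proof.* Enlarge $I$ and $\Omega$ slightly, so that $\Omega$ has smooth boundary. The hypotheses persist.

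We use the standard isotopy extension argument. Let $b_r$ be a family of embeddings of a compact manifold into $P$ with $\partial_r(b_r^*\alpha)=\mu_r\,b_r^*\alpha$, and put $U=\partial_rb_r$. Cartan's formula gives

$$d(\alpha(U))=b_r^*(\mu_r\alpha-i_Ud\alpha).$$

So there is a compactly supported $H_r$ that has value $\alpha(U)$ and differential $\mu_r\alpha-i_Ud\alpha$ along the image of $b_r$. By (8), $X_{H_r}=U$ there, and the flow of $H_r$ carries $b_0$ to $b_r$. The construction is smooth in parameters. For stationary beams with injective $(x,p)$ we have $\mu_r=0$, and $H_r$ can be constructed on $(x,p)$-space.

It is thus enough to join $b$ to $e$ through injective beams. In case (b) these must be stationary with injective $(x,p)$.

The planar surface $\Omega$ contains a finite graph $\Gamma$ such that $\Omega$ can be shrunk, through embeddings into itself, into any neighborhood of $\Gamma$. We compose both beams with this shrinking and move $D$ to a fixed value. In case (a) we also contract $I$ toward a point $\tau_0$. It remains to join the beams on some neighborhood of $\{\tau_0\}\times\Gamma$.

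Put $\ell_0=b(\tau_0,\cdot)$ and $\ell_1=e(\tau_0,\cdot)$. By the Gromov–Lees h-principle [14, Ch. 16], two Legendrian immersions of a surface into $P$ are homotopic through Legendrian immersions if their frames $\partial_\theta(x+ip):\Omega\to GL(2,\mathbb C)$ are homotopic. The phase of the squared determinant of the frame depends only on the plane $\Lambda(\theta)$. By (3), the determinant for $\ell_0$ therefore has winding number zero on every loop. Since $\Omega$ has the homotopy type of a graph, this frame is null-homotopic, as is that of $\ell_1$. We obtain Legendrian immersions $\ell_r$ joining $\ell_0$ to $\ell_1$.

A coincidence $\ell_r(\theta)=\ell_r(\theta')$, with $\theta\ne\theta'$ in $\Gamma$, is a system of five equations in three unknowns. A coincidence of $(x,p)$ is a system of four. We can move the point $\ell_r(\theta)$ in any direction, keeping $\ell_r(\theta')$ fixed, by applying a local contact flow to the sheet through $\theta$ alone. By Sard's theorem, a small perturbation with fixed ends removes all coincidences of the relevant kind. The maps

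$$R_r(\tau,\theta)=\ell_r(\theta)+(\tau-\tau_0)\,\partial_t$$

are then injective beams near $\{\tau_0\}\times\Gamma$, and $R_1=e$. In case (b) we have $R_0=b$, and $(x,p)$ is injective near $\Gamma$, so the proof is complete.

In case (a), the extension argument shows that $b(\tau,\cdot)$ is the image of $\ell_0$ under the flow of a Hamiltonian $H_\tau$. By (2), $H_{\tau_0}>0$ on $\ell_0$. Apply to $\ell_0$ the flows of $(1-r)H_\tau+r$, started at $\tau_0$. For $\tau$ near $\tau_0$ these give injective beams, and they join $b$ to $R_0$. ∎

The next lemma is a contact version of Turaev's theorem [9]. Splitting a Hamiltonian into pieces with elementary flows is also the method of [9, 10].

**Lemma 2.** *On any compact subset of $P$, and uniformly in $D$, the map $\Phi$ is a $C^1$ limit of elements of $\mathcal G$.*

*Proof.* For a symmetric matrix $S$, let $A=JL_{-x\cdot Sx/2}\in\mathcal G$. This map preserves $\alpha$, and

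$$x\circ A=p+Sx,\qquad t\circ A=t+Q(x,p),$$

with $Q$ quadratic. If $h(t,x,D)$ has compact support, the flow of $h\circ A$ is conjugate by $A$ to a flow of lenses, and so lies in $\mathcal G$.

Let $h=c(D)\,t^m(a\cdot x)^n$ on a large compact set. There

$$h\circ A=c(D)\,(t+Q)^m\,(a\cdot p+Sa\cdot x)^n. \tag{9}$$

For $a\ne0$ the vector $Sa$ is arbitrary, so the linear forms in (9) fill an open set. Their $n$-th powers therefore span the homogeneous polynomials of degree $n$ in $(x,p)$. By induction on $m$, every polynomial in $(t,x,p,D)$ is a finite sum of terms (9). In case (b) only $m=0$ is needed.

Now divide the flow of Lemma 1 into short steps and freeze the Hamiltonian on each. Approximate each frozen Hamiltonian in $C^3$ by a polynomial, on a large compact set containing the trajectories. Then approximate the flow of each finite sum of terms (9) by alternating the flows of the summands, using the Lie–Trotter formula. Each of these three approximations converges in $C^1$ on compact sets, and the last one produces elements of $\mathcal G$. ∎

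**Lemma 3.** *Fix a compact neighborhood of $I\times\Omega$. If a beam $c$ is sufficiently $C^1$-close to $e$ there, uniformly in $D$, then $c\in\mathcal Ge$ on $I\times\Omega$. For stationary $c$, static lenses suffice.*

*Proof.* Call a function *small* if it and its first derivatives are uniformly small on $\mathbb R^3$. Suppose that the components $(t,x)$ of a beam are given by a small perturbation $\Xi$ of the identity map of $(\tau,\theta)$-space. Then $\Xi$ is a diffeomorphism. Write the first component of $\Xi^{-1}$ as $t+\psi(t,x)$. After the lens $L_\psi$, the time component of the beam is $\tau$. Since $\partial_\theta x$ is invertible, the beam condition then forces $p=0$. We call this operation *flattening*.

Using a fixed cutoff, we extend the components $(t,x)$ of $c$ from $I\times\Omega$ to such a map $\Xi$. Flattening takes $c$ to

$$(\tau,\;\theta+v(\tau,\theta),\;0), \tag{10}$$

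where $v$ is small and supported in a fixed compact set.

Let $w(\tau,x)$ be any small scalar function supported in a fixed compact set, and put

$$\psi(\tau,x)=-\int_0^{x^1}w(\tau,\xi,x^2)\,d\xi .$$

This function is small. The lens $L_\psi$ gives the beam $(\tau,x,0)$ the momentum $p^1=w$. The map $F^{(1)}L_\psi$ therefore takes its components $(t,x)$ to

$$(\tau+\psi-\tfrac12w^2,\;x^1+w,\;x^2).$$

Flattening now gives $(\tau,x^1+w,x^2,0)$. We have found an element of $\mathcal G$ that changes the first coordinate of a flat beam by exactly $w$. The same works for the second coordinate.

Finally, $\theta\mapsto\theta+v$ is the composition of two such changes. The first is $\phi(\theta)=(\theta^1+v^1,\theta^2)$, and the second adds $v^2\circ\phi^{-1}$ to the second coordinate. Hence (10) lies in $\mathcal Ge$. All steps are smooth in $D$. For stationary $c$ we cut off in $\theta$ only, and all potentials are static. ∎

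*Proof of Theorem 1.* By Lemmas 1 and 2 there is $W\in\mathcal G$ such that the beam $Wb$ is as $C^1$-close to $e$ as we wish, on a fixed neighborhood of $I\times\Omega$. By Lemma 3, $Wb=W'e$ with $W'\in\mathcal G$. Thus $b=W^{-1}W'e$. ∎

We can now say what replaces $Z$. For arbitrary points $x_1,\dots,x_N$, with $x_0=0$, $x_{N+1}=y$ and $t_0=\tau$, define

$$s_j=t_{j-1}-\tfrac12|x_j-x_{j-1}|^2,\qquad t_j=s_j+\psi_j(s_j,x_j),\qquad T=s_{N+1}. \tag{11}$$

Up to a positive factor, $\partial T/\partial x_j$ equals

$$(x_{j+1}-x_j)-(1+\partial_t\psi_j)(x_j-x_{j-1})+\nabla\psi_j .$$

Its vanishing is the lens law in (4). These equations have full rank, since the $j$-th one determines $x_{j+1}$. Also $\partial T/\partial y=-(y-x_N)$. So $T$ is a generating family for $b$ with $2N$ auxiliary variables.

The map $\tau\mapsto T$ is a diffeomorphism of $\mathbb R$. Solving $T=t$ gives a smooth, single-valued function $\tau=\hat Z(t,y,D;x_1,\dots,x_N)$. The past light-cones, over the field of view $x_1\in\Omega$, are exactly the envelopes

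$$\hat Z=\tau,\qquad \partial\hat Z/\partial x_j=0. \tag{12}$$

This has the form of the construction in [1], but it holds through all caustics. We do not require $\hat Z$ to solve the eikonal equation off the envelope.

**Remark 2.** In case (b) all the potentials can be taken strictly convex, so that every plane has positive surface density. Indeed, products of factors $FL_\chi$ with $\chi$ strictly convex include $C$ and $C^{-1}=C^5$. They therefore include $L_{\chi-q}=C^{-1}FL_\chi$. Taking powers, they include every $L_\psi$ with bounded Hessian, and hence also $F=CL_{-q}$. Any potential has bounded Hessian after it is cut off outside the region crossed by the rays.

The class of multi-plane lenses is also no larger than necessary.

**Theorem 2.** *Every multi-plane lens, restricted to a compact set $I\times\Omega$, is the exact lens data of a smooth Lorentzian metric on $\mathbb R^4$, for one source surface.*

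*Proof.* Choose bounded smooth functions $a(u)\ge0$ and $h(u,t,x)$ such that the flow of $a|p|^2/2+h$, from $u=0$ to some $u_*$, takes $b^0$ to the given lens $b$. To do so, alternate intervals with $h=0$, which produce the drifts, and intervals with $a=0$, which produce the lenses through the isotopies $L_{r\psi_j}$. Cut off $h$ away from the rays, and begin with $a=1$, $h=0$ on $[0,2u_1]$.

In coordinates $(t,x,u)$, take the inverse metric

$$G(k,k)=2k_tk_u+(a+\varepsilon)|k_x|^2+2h\,k_t^2+\varepsilon k_u^2 .$$

For small $\varepsilon>0$ it is Lorentzian, and $\partial_t$ is time-like. The covector $dt+p\cdot dx-H\,du$ is null for a root $H=H_\varepsilon$ that tends smoothly to $a|p|^2/2+h$ as $\varepsilon\to0$. The corresponding rays, parametrized by $u$, follow the contact flow of $H_\varepsilon$. Let the observer be the line $x=0$, $u=0$, with $\tau=t$ and $\theta=p$. Let the source surface be $u=u_*$.

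In the slab $u_1\le u\le2u_1$ we have two families of rays. One issues from the observer. The other is traced back from the data $b$ at $u_*$. As $\varepsilon\to0$ both tend to the family $(\tau-u|\theta|^2/2,\,u\theta,\,u)$, which is embedded. For small $\varepsilon$, each family thus defines $\tau$ and $\theta$ as functions on a common region. Interpolate between the two sets of functions by a cutoff in $u$, passing from the first family to the second.

Let $X$ be the vector field with $X\tau=X\theta=0$ and $Xu=1$ for the interpolated functions. Put

$$\delta=G(d\tau,du)X-G(d\tau,\cdot),\qquad \nu=\partial_t/\partial_t\tau,$$

$$G'=G+\delta\otimes\nu+\nu\otimes\delta-d\tau(\delta)\,\nu\otimes\nu .$$

The field $\delta$ is small, and it vanishes near both faces of the slab. We cut it off away from the beam, so that $G'$ is a Lorentzian inverse metric on $\mathbb R^4$. On the beam,

$$G'(d\tau,\cdot)=G(d\tau,du)X .$$

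Hence $\tau$ solves the eikonal equation, and the integral curves of $X$ are its null geodesics. The ray $(\tau,\theta)$ from the observer leaves the slab as the ray $(\tau,\theta)$ of the second family. It therefore ends with the data $b(\tau,\theta)$. ∎

## IV. The Number of Planes

Fix $\tau$ and $D$. Let $n(\theta)$ be the number of points conjugate to the observer on the ray $\theta$, up to $\Sigma_D$, counted with multiplicity. Call the ray *regular* if its end point is not conjugate to the observer.

**Theorem 3.** *Suppose that a generating family with $m$ auxiliary variables gives the exact lens data near a path in $\Omega$ joining regular rays $\theta_0$ and $\theta_1$. Then $m\ge|n(\theta_1)-n(\theta_0)|$. In particular, a multi-plane representation has*

$$N\ge\tfrac12|n(\theta_1)-n(\theta_0)|. \tag{13}$$

*For every $N\geq1$ there are exact lens data that are represented by $N$ planes, with equality in (13), and hence not by fewer.*

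*Proof.* We use two standard facts. First, the Maslov index of a path of pairs of Lagrangian planes is a homotopy invariant, given by the signatures of its crossing forms [15]. Second, for a Legendrian defined by a generating family, the Maslov index of $(\Lambda,V)$ along a path with regular ends equals, up to sign, the change in the Morse index of the Hessian in the auxiliary variables [16].

Consider the pairs $(V_\theta(0),V_\theta(\sigma))$ on the rectangle in which $\theta$ runs along the path and $\sigma_0\le\sigma\le1$. For small $\sigma_0>0$ there are no crossings on the edge $\sigma=\sigma_0$. On the edges $\theta=\theta_0,\theta_1$ the crossings are the conjugate points. Their crossing forms are $|Y'|^2$, up to one overall sign, where $Y$ is the vanishing Jacobi field. By (3), the edge $\sigma=1$ is the path $(\Lambda,V)$.

Thus $|n(\theta_1)-n(\theta_0)|$ equals the absolute change of a Morse index in $m$ variables, and is at most $m$. The family (11), or its analogue for other spacings, has $m=2N$.

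For the last claim take unit spacings and $\Omega=\{|\theta|\le2\}$. Let each $\psi_j$ equal $3|x|^2$ near $0$ and vanish for $|x|\ge1$. The Hessian of the quadratic sum in (6) has eigenvalues between $0$ and $4$. The Hessian of $\tau-t$ is therefore negative definite at $\theta=0$ and positive definite for $|\theta|=2$. By Theorem 2 this lens is exact for some space-time, and there $n$ changes by $2N$. ∎

No fixed number of planes, and no smooth two-parameter generating family, can therefore be universal on connected fields of view. The situation is different if we ask only for the images of a small source.

**Theorem 4.** *Let $\theta^{(1)},\dots,\theta^{(m)}$ be directions with distinct exact data at $(\tau_0,D_0)$, on caustics or not. One four-plane lens reproduces $b_D$ exactly near all the points $(\tau_0,\theta^{(i)},D_0)$. If $b$ is stationary and the pairs $(y,p)$ are distinct, the lenses can be taken static. There is a static space-time with a ray near which three planes do not suffice, for any spacings.*

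The factorization into two gradient maps used below is due to Plakhov, Tabachnikov and Treschev [13]. That this factorization can fail for orientation-preserving maps was shown there by an example of Glutsyuk.

*Proof.* Take $d_0=\dots=d_3=1$ and $d_4=d$. Then $x_1=\theta$ and $(t_4,x_4,p_4)=F_{-d}\,b$. The determinant of $\partial_\theta x_4=\partial_\theta(y-d\,p)$ is a polynomial in $d$. It is non-zero at the imaginary value $d=-i$, because $\Lambda$ is Lagrangian. We can therefore choose $d>0$ so that $\partial_\theta x_4$ is invertible at every base point, and so that distinct pairs $(y,p)$ give distinct points $x_4$.

Near each base point we construct local diffeomorphisms $x_2,x_3$ of $\theta$ such that the forms $x_{j+1}\cdot d_\theta x_j$, $j=1,2,3$, are closed. Put $x_3=\varphi:=Sx_4$, where $S=\operatorname{diag}(1,\pm1)$ is chosen so that $\det\partial_\theta\varphi<0$. Put $x_2=\nabla f(\theta)$. The forms with $j=1,3$ are then closed. The form with $j=2$ is closed if and only if

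$$(\varphi^1_{,1}-\varphi^2_{,2})f_{,12}+\varphi^2_{,1}f_{,22}-\varphi^1_{,2}f_{,11}=0. \tag{14}$$

The discriminant is $(\operatorname{tr}\partial_\theta\varphi)^2-4\det\partial_\theta\varphi>0$, so (14) is strictly hyperbolic.

At the base point, (14) defines a plane of symmetric matrices. The cone of singular symmetric matrices contains no plane, so this plane contains an invertible matrix. Solving a local Cauchy problem gives a solution $f$ with that Hessian, smooth in $(\tau,D)$. By adding constants to $x_2$ and $x_3$, we make the base points distinct on planes 2 and 3.

For $j=1,2,3$ put $p_j=x_{j+1}-x_j$, and solve $d_\theta t_j=-p_j\cdot d_\theta x_j$. Adding a function of $\tau$ to $t_j$ makes $(t_j,x_j,p_j)$ a beam. At each of the four planes, the incoming and outgoing beams now have the same $x_j$, and $\partial_\theta x_j$ is invertible. Consequently $(s_j,x_j)$ are local coordinates on $(\tau,\theta)$-space, and

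$$t_j=s_j+\psi_j(s_j,x_j).$$

The derivative $\partial t_j/\partial s_j$ is the ratio of the two factors $\lambda$, and is positive. The lens $L_{\psi_j}$ also produces the correct $p_j$, because $p_j$ is determined by $t_j$ and $x_j$.

It remains to patch these germs together. On the first three planes their base points $x_j$ are distinct. If two base points $x_4$ coincide, their values of $t_4$ differ. We choose the constants in $t_3$ so that $s_4=t_4$ at every base point. The germs on each time line are then compatibly ordered, and extend to one increasing diffeomorphism. A partition of unity in $x$ gives global lenses. In the stationary case, $f$ and $t_j-\tau$ can be taken independent of $\tau$, and the lenses are static.

For the last claim, let $\gamma$ be the round metric on the sphere, in a stereographic coordinate $\theta$. Let $\varphi$ be a diffeomorphism that, near $\theta=0$, rotates $\theta$ through the angle $|\theta|^2$. Take

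$$g=-dt^2+dr^2+r^2\gamma_r,$$

where $\gamma_r=\gamma$ for small $r$ and $\gamma_r=\varphi^*\gamma$ for large $r$. Place the observer at $r=0$ and the sources on a sphere in the flat exterior, with its ordinary coordinate $y$. The rays are radial, so $y=\varphi(\theta)$ and $p=0$.

In a three-plane representation we would have $x_1=d_0\theta$ and $x_3=\varphi$. At fixed $\tau$ each $p_j\cdot dx_j$ is closed, so $x_2=\nabla f$ with $f$ satisfying (14). The terms of second order in $\theta$ give

$$\big((\theta^1)^2+3(\theta^2)^2\big)f_{,11}(0)+\big(3(\theta^1)^2+(\theta^2)^2\big)f_{,22}(0)-4\theta^1\theta^2f_{,12}(0)=0 .$$

This forces $\partial_\theta x_2=0$ at $\theta=0$, and hence also $\partial_\theta s_2=0$. By (4),

$$\partial_\theta x_3=d_2(1+\partial_t\psi_2)\,\partial_\theta p_1=-\frac{d_0d_2}{d_1}(1+\partial_t\psi_2)\,\mathbf 1$$

at that point. This contradicts $\partial_\theta\varphi(0)=\mathbf 1$. ∎

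## V. Examples; Flat Space and Schwarzschild Space-Time

For stationary, axially symmetric data the potentials can often be written down. Suppose that $y$ and $p$ are radial vector fields in $\theta$, and that $x_2=y-d\,p$ is an embedding for some $d>0$. Define

$$\nabla\psi_1=2\theta-x_2(\theta),$$

$$\psi_2(x_2(\theta))=t-\tau+\tfrac12\big(|\theta|^2+|x_2-\theta|^2+d|p|^2\big)-\psi_1(\theta). \tag{15}$$

The first equation is integrable because its right side is radial. With spacings $1,1,d$, these two planes give the correct $t_2$ and $x_2$, and hence the correct $p$.

In flat space, with sources on a plane at distance $D>1$ and with $\theta$ the slope of the ray,

$$y=D\theta,\qquad t=\tau-D\sqrt{1+|\theta|^2},\qquad p=\theta/\sqrt{1+|\theta|^2}.$$

The map $y-p$ is a diffeomorphism. So (15) applies at all angles, with $d=1$ and $\psi_1=(2-D)|\theta|^2/2+\sqrt{1+|\theta|^2}$.

In the Schwarzschild space-time, take a static observer at $r_0>3M$ and sources at $r=D>r_0$. Write $\theta=\rho\,\mathbf n$, $|\mathbf n|=1$, for a stereographic coordinate centered on the outward radial direction. The escaping rays fill a disc $\rho<\rho_c$. Let $\Theta(\rho)$ be the angle that a ray sweeps about the center, and $\beta(\rho)$ its impact parameter. It is well known that $\Theta\to\infty$ as $\rho\to\rho_c$ [5].

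Project the source sphere stereographically from the direction of the observer. The travel time has differential $\beta\,d\Theta$, so

$$y=\cot(\Theta/2)\,\mathbf n,\qquad p=-2\beta\sin^2(\Theta/2)\,\mathbf n .$$

Consider the Einstein rings formed by rays that pass a periastron, with $\Theta$ an odd multiple of $\pi$. On such a ring $x_2=2d\beta\,\mathbf n$, and different rings have different $\beta$. The radial derivative of $x_2$ vanishes there for at most one value of $d$. Hence *two static planes, given by (15), reproduce exactly a neighborhood of any finite number of these rings.*

Next let $\Omega$ be a segment $0\le\rho\le\rho_1$ with fixed $\mathbf n$, ending at a regular ray. Its rays end on one great circle, which lies in a single chart. The radial ray has $n=0$. Rotation about the line through the observer and the center gives a Jacobi field that vanishes whenever the swept angle is a multiple of $\pi$. By Theorem 3,

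$$N\ge\tfrac12\lfloor\Theta(\rho_1)/\pi\rfloor .$$

A finite $N$ exists for every $\rho_1<\rho_c$ and short $I$, by Theorem 1, but no single $N$ reaches the edge of the shadow.

For $\rho_1$ near $\rho_c$, the segment contains a "boomerang" ray [17], which circles the hole and passes through the observer's position. It also contains the continuation of that ray, and the two have the same $(y,p)$. By Theorem 1(b), time-dependent potentials are then unavoidable, even though the space-time is static.

## VI. Discussion

Theorems 1 and 2 show that injective exact lens data and multi-plane lenses are the same class of maps. Image positions, distortions, parities, time delays and redshifts are determined by $y(\tau,\theta)$ and $t(\tau,\theta)$, so all are reproduced exactly. The approximations of conventional lensing theory enter through the identification of the potentials with projected masses and through the choice of planes. The form of the equation costs nothing.

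Two questions remain open here. Our proof gives a finite $N$ but no useful upper bound on it, and we do not know whether $N$ can be bounded in terms of the number of conjugate points alone. Also, a lens map from the whole celestial sphere to a whole sphere of sources is covered only chart by chart. A single equation for it would call for spherical screens in place of planes.
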